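\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Detection of Chirplet Paths by Subpath Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the detection of chirps with polygonal instantaneous frequency from $N$ samples in Gaussian white noise. The signals are those for which Cand\`es, Charlton and Helgason designed the Best Path test: superpositions of at most $\ell$ chirplets along a path in their multiscale chirplet graph. For $\ell=N^\beta$ and $0<\beta<1/2$, we prove that the smallest detectable energy is asymptotic to $r^*(\beta)\,\ell\log N$, where
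\[
r^*(\beta)=\min_{k=1,2,\ldots}\ \frac1k\Big(\sqrt{1+k(1-2\beta)}-\sqrt\beta\Big)^2 .
\]

This boundary is attained by a test that looks for the best piece of a path. The test needs no knowledge of $\ell$, has an explicit threshold, and is faster than the Best Path algorithm by a factor of about $\ell$. We also show that the Best Path test with lengths up to $\ell$, however it is calibrated, needs the strictly larger constant $1-2\beta$. Its loss in energy approaches a factor of two as $\beta\to1/2$. Between the two constants, a chirp can be detected but cannot be estimated.
\end{abstract}

\section{Introduction}

We wish to decide whether a record of $N=2^J$ samples contains a weak oscillatory signal. The observations are
\begin{equation}
y_t=S_t+z_t,\qquad t=0,\ldots,N-1,
\end{equation}
where the real and imaginary parts of the $z_t$ are independent $N(0,1/2)$ variables. Under the null hypothesis $S=0$. Under the alternative $S$ is an unknown chirp whose complexity grows with $N$. We ask how much energy $\|S\|^2$ is needed for reliable detection, and which test achieves it.

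\subsection{Chirplet paths}

Cand\`es, Charlton and Helgason \cite{CCH} represent a chirp by a polygonal line in the time-frequency plane. Each segment is a \emph{chirplet} $f_v$, a unit vector with linear instantaneous frequency on a dyadic time interval. The allowed polygons are the paths of a \emph{chirplet graph} $\cG$, which we recall in Section~\ref{sec:graph}. A path $W$ has $|W|$ chirplets, possibly of very different durations. Our alternative is
\[
\cS_\ell(r)=\Big\{S=\sum_{v\in W}\lambda_vf_v:\ W\text{ a path in }\cG,\ |W|\le\ell,\ \lambda_v\in\mathbf C,\ \|S\|^2\ge r\ell\log N\Big\}.
\]
The energy may be spread along the path in any way, so chirps that start late or end early are included. Throughout,
\[
\ell=\lfloor N^\beta\rfloor,\qquad 0<\beta<1/2,\qquad \kappa=1-2\beta .
\]
This is the relevant range of $\beta$, since the statistic $\|y\|^2$ already detects every signal with $\|S\|^2\gg\sqrt N$.

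The \emph{risk} of a test is its probability of false alarm plus its largest probability of a miss over $\cS_\ell(r)$. A sequence of tests is \emph{powerful} if its risk tends to $0$ as $N\to\infty$. It is \emph{powerless} if the lower limit of its risk is at least $1$.

\subsection{Current detection strategies}

The Best Path (BP) test of \cite{CCH} computes
\begin{equation}
T^*_a(y)=\max_{|W|\le a}\ \sum_{v\in W}|\ip{y}{f_v}|^2
\end{equation}
over the paths of $\cG$, for several lengths $a$. It rejects when one of these statistics exceeds a threshold found by simulation. The statistic $T^*_\ell$ is the generalized likelihood ratio for paths of at most $\ell$ chirplets. A related search at a single scale is due to Chassande-Mottin and Pai \cite{CP}. The BP test was applied to simulated gravitational waves in \cite{CCH2}. Helgason's thesis \cite{Hel} develops the approach for both detection and estimation, with theory for smooth chirps.

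The experiments in \cite{CCH} suggest that the BP test succeeds whenever detection is possible, and the authors ask whether their method is optimal in the sense of decision theory. To our knowledge, the detection boundary for chirplet paths has not been determined.

\subsection{This paper}

Define
\begin{equation}\label{eq:rstar}
r_k=\frac{(\sqrt{1+k\kappa}-\sqrt\beta)^2}{k},\qquad r^*=r^*(\beta)=\min_{k=1,2,\ldots}r_k .
\end{equation}
In Section~\ref{sec:stat} we introduce the \emph{Best Subpath} test. It does not depend on $\beta$ or $r$ and takes $N^{2+o(1)}$ operations. The BP algorithm takes at least of order $N^{2+\beta}$.

\begin{theorem}\label{thm:main}
If $r>r^*(\beta)$, the Best Subpath test is powerful against $\cS_\ell(r)$. If $r<r^*(\beta)$, every sequence of tests is powerless.
\end{theorem}

The lower bound uses only chirps that have constant amplitude and continuously differentiable phase on the interval where they are present.

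\begin{theorem}\label{thm:bp}
If $r>\kappa$, a test based on $T^*_\ell$ is powerful against $\cS_\ell(r)$. If $r<\kappa$, every sequence of tests of the form
\begin{equation}\label{eq:bptest}
\text{reject if }\ T^*_a(y)>t_a\ \text{ for some }a\le\ell
\end{equation}
is powerless, whatever the thresholds $t_a\in[0,\infty]$.
\end{theorem}

The form \eqref{eq:bptest} includes the exactly calibrated minimum $p$-value rule of \cite{CCH}, for any set of lengths up to $\ell$. Lemma~\ref{lem:rstar} shows that
\[
(1-\beta)\kappa\le r^*(\beta)<\kappa,\qquad \lim_{\beta\to1/2}r^*(\beta)/\kappa=1/2 .
\]
Thus this BP test has the optimal rate but never the optimal constant. For example, at $\beta=1/3$ it needs $r>1/3$, while $r^*=r_6=2/9$. There the boundary is reached by looking at six chirplets at a time, although the signal has $N^{1/3}$ of them.

The constant $\kappa$ is optimal for a different task.

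\begin{theorem}\label{thm:est}
If $r>\kappa$, the normalized projection $\hat u$ of $y$ on a path attaining $T^*_\ell(y)$ obeys $\re\ip{S}{\hat u}\ge(1-\sqrt{\kappa/r}-o_P(1))\|S\|$, uniformly over $\cS_\ell(r)$. If $r<\kappa$, there is a prior on $\cS_\ell(r)$ under which $\E\big[|\ip{S}{\hat u}|^2/\|S\|^2\big]\to0$ for every unit vector $\hat u$ computed from $y$.
\end{theorem}

\subsection{Inspiration}

The expression $r_k$ comes from the theory of sparse normal means of Ingster \cite{Ing} and Donoho and Jin \cite{DJ}; see Section~\ref{sec:why}. The truncated second moment method is standard in that theory. Our statistic is a version of the Lagrangian relaxation in \cite{CCH} with both ends set free, as in Page's cumulative sums \cite{Page} and in local sequence alignment \cite{SW}. Our prior adapts the unpredictable walks of \cite{BPP,HM}, which were brought to detection problems in \cite{ACHZ}.

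\section{Multiscale Chirplets and Thinned Graphs}\label{sec:graph}

Below, $C$ and $c$ denote positive constants that do not depend on $N$, and $N$ is large. The letter $\xi$ denotes a $N(0,1/2)$ variable. For $x\ge0$ we have $c\,e^{-x^2}/(1+x)\le\PP(\xi>x)\le e^{-x^2}$.

\subsection{The chirplet graph}

A chirplet is a triple $v=(I,p,p')$. Here $I=[t_0,t_0+n)$ is a dyadic subinterval of $[0,N)$ with duration $|I|=n\in\{2,4,\ldots,N\}$, and $p,p'\in[-N/2,N/2]$ are real. Its waveform vanishes outside $I$, and
\[
f_v(t_0+s)=n^{-1/2}\exp\Big(\frac{2\pi\ii}{N}\Big(ps+\frac{(p'-p)s^2}{2n}\Big)\Big),\qquad 0\le s<n .
\]
It \emph{starts} at the point $(t_0,p)$ and \emph{ends} at $(t_0+n,p')$. It is \emph{admissible} if $|p'-p|\le n$.

A \emph{chain} is a sequence of chirplets, each starting where the previous one ends. A \emph{path} is a chain that covers $[0,N)$. The waveforms of a chain $W$ are orthonormal, so the projection $P_W$ on their span obeys $\|P_Wy\|^2=\sum_{v\in W}|\ip{y}{f_v}|^2$.

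The graph $\cG$ consists of the admissible chirplets with integer $p$ and $p'$. This is the discretization of \cite[Section 2.2]{CCH} with the connectivity of \cite[Section 6]{CCH}. It has of order $N^2J$ chirplets.

\subsection{Discretization}

The frequency grid of $\cG$ is much finer than a short chirplet can resolve, so we thin it. Fix a power of two $Q$ with $4\le Q\le J$ and $Q\to\infty$, as slowly as desired. For $n\in\{2,4,\ldots,N\}$ put $g_n=N/(Qn)$. Let $G_n$ consist of the chirplets with
\[
|I|\le n,\qquad p,p'\in g_n\mathbf Z,\qquad |p'-p|\le|I|+g_n .
\]
Summing $2|I|/g_n+3$ over the durations shows that at most
\begin{equation}\label{eq:degree}
d_n=4Qn^2/N+3J
\end{equation}
chirplets of $G_n$ start at any point, and at most $d_n$ end there. We use two operations on admissible chains.

\paragraph{Rounding.} Suppose all durations in $W$ are at most $n$. Round every endpoint frequency down to a multiple of $g_n$. This gives a chain $\tilde W$ in $G_n$. The phase of $f_v/f_{\tilde v}$ is monotone and varies by at most $2\pi/Q$. Hence $\|f_v-e^{\ii\theta}f_{\tilde v}\|\le\pi/Q$ for some $\theta$. If $I_W$ is the support of $W$, it follows that for every vector $x$,
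\begin{equation}\label{eq:round}
\|P_{\tilde W}x\|\ge\|P_Wx\|-(\pi/Q)\,\|x1_{I_W}\| .
\end{equation}

\paragraph{Splitting.} Let $W$ be a path with $|W|\le a$, and let $\bar n(a)$ be the smallest power of two that is at least $\min(N,NJ/a)$. Cut each longer chirplet into pieces of duration $\bar n(a)$. The new path is admissible, its span contains the old span, and it has at most $a(1+1/J)$ chirplets. Note that
\begin{equation}\label{eq:dbar}
d_{\bar n(\ell)}=N^{\kappa+o(1)} .
\end{equation}

\subsection{Correlations}

\begin{lemma}\label{lem:corr}
Consider two chirplets on the same interval of duration $n$. Suppose their initial and final frequencies differ by $xN/n$ and $x'N/n$, where $s=\max(|x|,|x'|)\le n/2$. Then their inner product has modulus at most $C/\sqrt s$. If $|x-x'|\le s/2$, it has modulus at most $C/s$.
\end{lemma}

\begin{proof}
The inner product is $n^{-1}\sum_te^{\ii\varphi(t)}$, where $\varphi'$ runs linearly from $2\pi x/n$ to $2\pi x'/n$. The Kusmin--Landau inequality \cite[Theorem 2.1]{GK} gives $|\sum e^{\ii\varphi(t)}|\le C/\delta$ over any interval on which $\varphi'$ is monotone and $\delta\le|\varphi'|\le\pi$. If $|x-x'|\le s/2$, apply it with $\delta=\pi s/n$. Otherwise take $\delta=\sqrt s/n$. At most $2n/\sqrt s$ samples have $|\varphi'|<\delta$, and the others form at most two intervals.
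\end{proof}

\section{Detection Statistics}\label{sec:stat}

\subsection{The Best Subpath statistic}

Let $\mathcal C_n$ be the set of chains in $G_n$ that contain a chirplet of duration exactly $n$. These chains may start and end anywhere. Put
\begin{equation}\label{eq:stat}
c_n(v)=(1-1/J)\,|\ip{y}{f_v}|^2-\log(2Jd_n),\qquad
B^*=\max_n\ \max_{W\in\mathcal C_n}\ \sum_{v\in W}c_n(v).
\end{equation}
The Best Subpath test at level $\alpha$ rejects when $B^*>\log(4JQN/\alpha)$. In asymptotic statements we take $\alpha=1/J$.

\begin{proposition}\label{prop:level}
The probability of a false alarm is at most $\alpha$.
\end{proposition}

\begin{proof}
To specify a chain in $\mathcal C_n$ with $k$ chirplets, choose the rank in the chain of a chirplet of duration $n$, choose its starting point, and extend in both directions. This gives at most $k(N/n)(Qn+1)d_n^k\le2QNk\,d_n^k$ chains.

Under the null, the variables $|\ip{y}{f_v}|^2$ along a chain are independent standard exponentials. Hence $\E\exp\sum_{v\in W}c_n(v)=J^k(2Jd_n)^{-k}$, and
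\[
\E e^{B^*}\le J\sum_{k\ge1}2QNk\,2^{-k}=4JQN .
\]
Now apply Markov's inequality.
\end{proof}

The next result allows frequencies off the grid, and signals that a path fits only in part.

\begin{proposition}\label{prop:power}
Let $r>r^*$. The probability of a miss tends to zero uniformly over all $S$ for which some admissible path $W$ with $|W|\le\ell$ obeys
\[
\|P_WS\|-(\pi/Q)\|S\|\ge\sqrt{r\ell\log N}.
\]
\end{proposition}

\begin{proof}
Fix $k$ and $r'$ with $r_k<r'<r$. Split $W$ at duration $\bar n(\ell)$. Cut the result into $D\le(1+o(1))\ell/k$ consecutive chains of at most $k$ chirplets. Round each chain to $G_n$, where $n$ is the longest duration in that chain. This gives chains $W_1,\ldots,W_D$ with disjoint supports, each in some $\mathcal C_n$ with $n\le\bar n(\ell)$. Put $a_i=\|P_{W_i}S\|$. By \eqref{eq:round} and the triangle inequality,
\begin{equation}\label{eq:sum}
\sum_ia_i^2\ge r\ell\log N .
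\end{equation}

By \eqref{eq:dbar} there is a $\tau$ with $\tau^2=(1+k\kappa+o(1))\log N$ such that the test rejects as soon as $\|P_{W_i}y\|>\tau$ for some $i$. Projecting on the direction of $P_{W_i}S$ gives $\|P_{W_i}y\|\ge a_i+\xi_i$, with independent $\xi_i$.

If some $a_i\ge2\tau$, the probability of a miss is at most $e^{-\tau^2}$. Otherwise let $D'$ count the indices with $a_i^2\ge kr'\log N$. Then \eqref{eq:sum} gives $r\ell\log N\le Dkr'\log N+4\tau^2D'$, so $D'\ge c\ell$. For each of these indices,
\[
\PP(a_i+\xi_i>\tau)\ge N^{-\gamma-o(1)},\qquad \gamma=\big(\sqrt{1+k\kappa}-\sqrt{kr'}\big)_+^2 .
\]
Since $r'>r_k$, we have $\gamma<\beta$. The probability of a miss is therefore at most $\exp(-N^{\beta-\gamma-o(1)})\to0$.
\end{proof}

As $Q\to\infty$, the two propositions prove the first half of Theorem~\ref{thm:main}.

\subsection{Why subpaths?}\label{sec:why}

A chirplet of duration $N/\ell$ has about $N^\kappa$ distinguishable continuations. A search over whole paths thus pays $\kappa\log N$ per chirplet. A search over chains of $k$ chirplets pays $(1+k\kappa)\log N$ in all, because it must also choose where to start. In return it gets $\ell/k$ independent attempts along the signal. On the best of them, the noise adds about $\sqrt{\beta\log N}$ to the amplitude. Equating $\sqrt{kr}+\sqrt\beta$ with $\sqrt{1+k\kappa}$ gives $r=r_k$. This is the boundary of the maximum test in \cite{DJ} for $N^\beta$ signals among $N^{1+k\kappa}$ coordinates.

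The next lemma finds the best $k$. It also gives the inequality behind the lower bound, in terms of
\[
\psi(x,\gamma)=2x-(\sqrt x-\sqrt\gamma)_+^2 .
\]
This function is homogeneous of degree one and strictly increasing in $x$. It obeys $\psi(x,\gamma)\le x+2\sqrt{x\gamma}$.

\begin{lemma}\label{lem:rstar}
\textup{(a)} The minimum in \eqref{eq:rstar} is attained by rounding $(1-\beta)/(\beta\kappa)$ up or down. Moreover $(1-\beta)\kappa\le r^*<\kappa$, and $r^*/\kappa\to1/2$ as $\beta\to1/2$.

\textup{(b)} If $r<r^*$, then $\psi(kr,\beta)<(k+1)\kappa$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
We have $r_k=F(1+k\kappa)$, where $F(u)=\kappa(\sqrt u-\sqrt\beta)^2/(u-1)$. For $u>1$, the derivative $F'(u)$ has the sign of $\beta u-1$. So $F$ decreases to $F(1/\beta)=(1-\beta)\kappa$ and then increases to the limit $\kappa$. The points $1+k\kappa$ have spacing $\kappa$, which vanishes as $\beta\to1/2$. This proves (a).

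For (b) it suffices to show $\psi(kr^*,\beta)\le(k+1)\kappa$. If $kr^*\ge\beta$, then $r^*\le r_k$ gives
\[
\psi(kr^*,\beta)=(\sqrt{kr^*}+\sqrt\beta)^2-2\beta\le1+k\kappa-2\beta=(k+1)\kappa .
\]
If $kr^*<\beta$, we need $k(2r^*-\kappa)\le\kappa$, and may assume $2r^*>\kappa$. Since $k<\beta/r^*$, it is enough that $(4\beta-1)r^*\le\beta\kappa$. This is trivial for $\beta\le1/4$. For $\beta>1/4$, the interval $[4\beta,1/\beta]$ lies to the right of $1$ and has length $\kappa(1+2\beta)/\beta>\kappa$. It therefore contains a point $1+k'\kappa$, and $r^*\le F(4\beta)=\beta\kappa/(4\beta-1)$.
\end{proof}

\section{The Best Subpath Algorithm}

For each $n$, the inner maximum in \eqref{eq:stat} is found by two sweeps over the endpoints $x$ of the chirplets of $G_n$. Write $v^-$ and $v^+$ for the start and the end of $v$.
\begin{itemize}
\item In increasing order of time, set $A^-(x)=\max\{0,\ \max_{v^+=x}[A^-(v^-)+c_n(v)]\}$.
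\item In decreasing order of time, set $A^+(x)=\max\{0,\ \max_{v^-=x}[A^+(v^+)+c_n(v)]\}$.
\item Maximize $A^-(v^-)+c_n(v)+A^+(v^+)$ over the chirplets of duration $n$.
\end{itemize}
By induction, $A^-(x)$ is the best score of a possibly empty chain ending at $x$, and $A^+(x)$ is the best score of one starting there. So the output is exact.

The number of triples of an interval, a slope and an initial frequency in $G_n$ is at most
\[
\sum_{n'\le n}\frac N{n'}\Big(\frac{2n'}{g_n}+3\Big)(Qn+1)=O(Q^2n^2J+QnN),
\]
where $n'$ runs over powers of two. All the sweeps together thus cost $O(Q^2N^2J)$. For a fixed interval and slope, one zero-padded FFT of length $Qn$ gives the coefficients at all initial frequencies. The total cost is $O(Q^2N^2J^2)$, which is within the factor $Q^2$ of the cost of the chirplet transform in \cite{CCH}. In contrast, the BP algorithm maintains $\ell$ labels for each chirplet of $\cG$.

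\section{Extensions}

\subsection{Varying amplitudes}

Following \cite[Section 5.3]{CCH}, let each $\lambda_v$ be a polynomial in time of degree less than a fixed $\nu$. Theorem~\ref{thm:main} holds for this larger class with the same $r^*$.

The lower bound is inherited. For the upper bound, let $P_v$ project on the multiples of $f_v$ by such polynomials, let $P_W=\sum_{v\in W}P_v$, and use the score
\[
c_n(v)=(1-1/J)\|P_vy\|^2-\log(2J^\nu d_n).
\]
Proposition~\ref{prop:level} holds because $\E\exp((1-1/J)\|P_vz\|^2)\le J^\nu$. Inequality \eqref{eq:round} holds because $P_{\tilde v}=UP_vU^*$, where $U$ is a diagonal unitary matrix within $\pi/Q$ of the identity. Splitting still enlarges the span. The proof of Proposition~\ref{prop:power} is then unchanged.

\section{Limits of Performance}

Each lower bound below is proved for signals of energy $(r-o(1))\ell\log N$. This suffices, since $r$ may first be increased slightly.

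\subsection{A hard family of chirps}\label{sec:prior}

Let $M$ be the smallest power of two with $M\ge\ell$. Put
\[
n=N/M,\qquad m=\ell-J,\qquad K=n/M\ge N^\kappa/4,\qquad \mu^2=r\log N .
\]
Let $w_0$ be uniform on $[-N/8,N/8]$, and let the $U_{j,b}$ be uniform on $[-n/(8J),n/(8J)]$, all independent. Define
\[
w_i=w_{i-1}+\sum_{j=0}^{\log_2M}U_{j,\lceil i/2^j\rceil}\quad(1\le i\le m),\qquad p_i=\lfloor w_i\rfloor\quad(0\le i\le m).
\]
Then $|p_i|\le N/4$ and $|p_i-p_{i-1}|\le n$.

On the \emph{block} $[(i-1)n,in)$, let $e_i$ be the chirplet going from $p_{i-1}$ to $p_i$, multiplied by a unit scalar that makes the phase continuous across blocks. Our prior is the law of $S=\mu\sum_{i=1}^me_i$. The remaining interval $[mn,N)$ is a union of at most $J$ dyadic intervals, so $S$ lies on a path with at most $\ell$ chirplets.

\begin{lemma}\label{lem:prior}
For $0\le i_1<\cdots<i_s\le m$, each value of $(p_{i_1},\ldots,p_{i_s})$ has probability at most
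\[
\frac4N\prod_{a=2}^s\frac{16J}{n(i_a-i_{a-1})}.
\]
\end{lemma}

\begin{proof}
Each range $(i_{a-1},i_a]$ contains a dyadic range $((b-1)2^j,b2^j]$ with $2^j>(i_a-i_{a-1})/4$. The variable $U_{j,b}$ enters $w_{i_a}-w_{i_{a-1}}$ with coefficient $2^j$. It enters neither $w_{i_1}$ nor the other such differences. Condition on everything except these variables and $w_0$. Then $w_{i_1}$ and the differences are independent and uniform, on intervals of lengths $N/4$ and at least $n(i_a-i_{a-1})/(16J)$. This bounds the density of $(w_{i_1},\ldots,w_{i_s})$. Integrate over a unit cube.
\end{proof}

Now take two signals $S,S'$ in the support of the prior, with frequencies $(p_i),(p_i')$. Put $x_i=(p_i-p_i')/M$ and $\rho_i=|\ip{e_i}{e_i'}|$. Since $|x_i|\le n/2$ and $|x_i-x_{i-1}|\le2K$, Lemma~\ref{lem:corr} gives
\begin{equation}\label{eq:chi}
\rho_i\le C\chi(x_i),\qquad \chi(x)=\min\{1,\sqrt K/|x|\}.
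\end{equation}
(Use its first bound when $s\le4K$ and its second otherwise.) Call block $i$ \emph{close} if $|x_{i-1}|\le J^2$ and $|x_i|\le J^2$. On any other block, the same lemma gives $\rho_i\le C/J$.

Let $L_S=\exp(2\re\ip{y}{S}-\|S\|^2)$ be the likelihood ratio, and let $L$ be its average over the prior. Write $\E_0$ for expectation under the null. The product $L_SL_{S'}$ factors over the blocks, which are independent. A block that is not close contributes to its mean a factor of at most
\begin{equation}\label{eq:far}
e^{2\mu^2\rho_i}\le\min\{C,\ 1+CJ\chi(x_i)\}.
\end{equation}

On close blocks we truncate. Put $\xi_i=\re\ip{y-S}{e_i}$. For a set $R$ of $k$ blocks, write $L_{S,R}$ for the corresponding factor of $L_S$. Then for $b\ge0$,
\begin{equation}\label{eq:near}
\E_0\Big[L_{S,R}L_{S',R}\,1\Big\{\sum_{i\in R}\xi_i\le\sqrt{kb}\Big\}\Big]\le e^{\psi(k\mu^2,b)} .
\end{equation}
To see this, let $a=\mu\sqrt k$ and $\varrho=k^{-1}\sum_{i\in R}\re\ip{e_i}{e_i'}\le1$. Shifting the mean of $y$ to $S+S'$ shows that the left side equals
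\[
e^{2a^2\varrho}\,\PP(a\varrho+\xi\le\sqrt b)\le\exp\big(2a^2\varrho-(a\varrho-\sqrt b)_+^2\big).
\]
The last expression is increasing in $\varrho\le1$, which gives \eqref{eq:near}.

\subsection{The limit of detection}

We prove the second half of Theorem~\ref{thm:main}. Let $r<r^*$.

\paragraph{Truncation.} Since $r<\kappa$ and $\psi(kr,1)\le kr+2\sqrt{kr}$, there is a $k_0$ such that $\psi(kr,1)\le k(r+\kappa)/2$ for $k>k_0$. Set $\gamma_k=1$ for $k>k_0$. For $k\le k_0$ set $\gamma_k=\beta'$, where $\beta'>\beta$ is close to $\beta$. By Lemma~\ref{lem:rstar}(b) and continuity, we can choose $\beta'$ and $\delta>0$ so that $\psi(kr,\gamma_k)\le(k+1)(\kappa-2\delta)$ for all $k\ge1$. For large $N$ this gives
\begin{equation}\label{eq:slack}
N^{\psi(kr,\gamma_k)}\le\Lambda^{k+1}\quad\text{for all }k\ge1,\qquad \Lambda=KN^{-\delta}.
\end{equation}

Let $\Omega_S$ be the event that $\sum_{i\in R}\xi_i\le(|R|\gamma_{|R|}\log N)^{1/2}$ for every set $R$ of consecutive blocks. When $S$ is the true signal,
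\[
\PP_S(\Omega_S^c)\le k_0mN^{-\beta'}+m^2/N\to0 .
\]
Let $\tilde L$ be the prior average of $L_S1_{\Omega_S}$. Then $\tilde L\le L$ and $\E_0\tilde L\to1$. We will show that $\E_0\tilde L^2\le1+o(1)$. This implies $\E_0|L-1|\to0$. The theorem follows, because every test has risk at least $1-\frac12\E_0|L-1|$.

\paragraph{A fixed pair.} Divide the close blocks of $S,S'$ into maximal runs. By \eqref{eq:near} and \eqref{eq:slack}, a run of $k$ blocks contributes at most $\Lambda^{k+1}$. The run has $k+1$ endpoints $i$, each with $|x_i|\le J^2$, and different runs share no endpoint. We may therefore charge one factor $\Lambda$ to each endpoint. Together with \eqref{eq:far}, this gives
\[
\E_0[L_SL_{S'}1_{\Omega_S}]\le\prod_{i=0}^m(1+\phi(x_i)),\qquad
1+\phi(x)=\big(1+\Lambda1_{\{|x|\le J^2\}}\big)\big(1+CJ\chi(x)\big).
\]
We have $\int_0^n\chi\le CJ\sqrt K$ and $MK=n$. Summing over integers $d$ therefore yields
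\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{|d|\le N/2}\phi(d/M)\le CJ^3M(\Lambda+\sqrt K)=CJ^3n\,(N^{-\delta}+K^{-1/2}).
\end{equation}

\paragraph{Averaging.} Fix $S'$ and expand the product over subsets $\{i_1<\cdots<i_s\}$. Average each term over $S$ with Lemma~\ref{lem:prior}. Then sum over $i_1$, which has at most $M$ values, and over the gaps $i_a-i_{a-1}$. We obtain
\[
\E_0\tilde L^2\le1+\frac{4\Sigma}{n}\sum_{s\ge1}\Big(\frac{16J\Sigma}{n}\sum_{j=1}^m\frac1j\Big)^{s-1}.
\]
By \eqref{eq:Sigma}, $J^2\Sigma/n\to0$. The right side thus tends to $1$. \qed

\subsection{Comparison with the Best Path test}

We need two lemmas about pure noise, which are proved in the Appendix.

\begin{lemma}\label{lem:null}
Fix $0<\eps<\kappa/5$, and put $n_1=2^{\lceil J/2\rceil}$ and $n_2=2^{\lceil\eps J\rceil}n_1$. There is an integer $h$, independent of $N$, such that the following hold with probability tending to one.
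\begin{itemize}
\item[(a)] $|\ip{z}{f_v}|^2\le3\log N$ for all $v\in\cG$.
\item[(b)] $T^*_\ell(z)\le(\kappa+\eps)\ell\log N$.
\item[(c)] $\|P_Wz\|^2\le3\eps|W|\log N$ for all chains $W$ in $\cG$ with support $[0,n_2)$ and $\eps J\le|W|\le\ell$.
\item[(d)] $T^*_1(z)\ge2$, and $T^*_{a+h}(z)\ge T^*_a(z)+h(\kappa-5\eps)\log N$ for $1\le a\le\ell$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:anti}
Suppose all thresholds in \eqref{eq:bptest} are at least $2$. Lowering them all by $\delta\in(0,1]$ raises the probability of a false alarm by at most $2\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
For $S\in\cS_\ell(r)$ we have $\sqrt{T^*_\ell(y)}\ge\|S\|+\xi$. With Lemma~\ref{lem:null}(b), this shows that the threshold $\frac12(r+\kappa)\ell\log N$ gives a powerful test when $r>\kappa$.

Now let $r<\kappa$. We build a signal on which a path gains at most $r\log N$ per chirplet. By Lemma~\ref{lem:null}(d), those chirplets would earn more by fitting the noise elsewhere.

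\emph{The signal.} Let $(\sigma_i)$ be the Rudin--Shapiro signs \cite{Rud}. Over an aligned dyadic range of $H$ indices they obey $|\sum\sigma_ie^{\ii\omega i}|\le\sqrt{2H}$ for all $\omega$. By dyadic decomposition, the bound $C\sqrt H$ holds over any $H$ consecutive indices. Fix an integer $q$ and set
\[
S_{2^qi}=S_{2^qi+1}=\sigma_i\sqrt{(qr/2)\log N},\qquad 0\le i<\lfloor(\ell-J)/q\rfloor,
\]
with $S_t=0$ elsewhere. Each \emph{cell} $[2^qi,2^q(i+1))$ is tiled by $q$ dyadic intervals, of durations $2,2,4,\ldots,2^{q-1}$. Hence $S$ lies on a path of frequency zero with at most $\ell$ chirplets. Its energy is $(r-o(1))\ell\log N$, and it vanishes after time $2^q\ell=o(\sqrt N)$.

Over this initial stretch, the quadratic part of the phase of any admissible chirplet has total variation $o(1)$. Summation by parts then shows that a chirplet $v$ on an interval $I$ containing $H$ pulses obeys
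\begin{equation}\label{eq:pulse}
|\ip{S}{f_v}|^2\le C_0\,\frac{H}{|I|}\,qr\log N,
\end{equation}
where $C_0$ is absolute. Choose $q$ with $C_0q\le2^q$.

We claim that every chain $W$ in $\cG$ with support $[0,n_2)$ obeys
\begin{equation}\label{eq:gain}
\|P_WS\|^2\le|W|\,r\log N .
\end{equation}
By \eqref{eq:pulse}, a chirplet longer than a cell contributes at most $r\log N$. The other chirplets tile whole cells. In such a cell, suppose the chirplet containing the pulse has duration $2^s$. It contributes at most $2^{1-s}qr\log N$, and the cell holds at least $q-s+1$ chirplets. Since $q\le s(q-s+1)\le2^{s-1}(q-s+1)$, the claim follows.

\emph{Its effect on the statistics.} Choose $\eps$ with $(\sqrt r+\sqrt{3\eps})^2<\kappa-5\eps$. We show that on the event of Lemma~\ref{lem:null},
\begin{equation}\label{eq:blind}
T^*_a(S+z)\le T^*_a(z)+N^{-\kappa/5}\qquad\text{for all }a\le\ell .
\end{equation}
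Let $W$ attain $T^*_a(S+z)$.

Suppose that its first chirplet $v$ has duration at least $n_1$. Then no other chirplet meets the signal, and \eqref{eq:pulse} gives $|\ip{S}{f_v}|^2\le CJ\ell/n_1=N^{-\kappa/2+o(1)}$. With (a), this proves \eqref{eq:blind}.

Otherwise, none of the times $n_1,2n_1,4n_1,\ldots,n_2$ is interior to a chirplet of $W$, because a dyadic interval with such an interior point starts at $0$. So $W$ consists of a chain $W_1$ on $[0,n_2)$, with $j\ge\eps J$ chirplets, followed by a chain $W_2$ that misses the signal. By \eqref{eq:gain} and (c),
\[
\|P_{W_1}(S+z)\|^2\le(\sqrt r+\sqrt{3\eps})^2j\log N .
\]
We can complete $W_2$ to a path with one chirplet of constant frequency. Iterating (d) then gives
\[
\|P_{W_2}z\|^2\le T^*_{a-j+1}(z)\le T^*_a(z)-(j-h)(\kappa-5\eps)\log N .
\]
Since $j\ge\eps J\to\infty$, the two bounds add up to at most $T^*_a(z)$. This proves \eqref{eq:blind}.

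\emph{Conclusion.} If some $t_a<2$, the test rejects pure noise on the event of Lemma~\ref{lem:null}, by (d). Otherwise \eqref{eq:blind} and Lemma~\ref{lem:anti} give $\PP_S(\text{reject})\le\PP_0(\text{reject})+o(1)$. In both cases the risk is at least $1-o(1)$.
\end{proof}

\subsection{The limit of estimation}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
The normalized best path fit $\hat u$ obeys
\begin{equation}\label{eq:fit}
\|S\|+\xi\le\sqrt{T^*_\ell(y)}=\re\ip{y}{\hat u}\le\re\ip{S}{\hat u}+\sqrt{T^*_\ell(z)} .
\end{equation}
The first claim follows from Lemma~\ref{lem:null}(b).

Let $r<\kappa$. Draw $S$ from the prior of Section~\ref{sec:prior}, and draw $S'$ independently from the posterior given $y$. Relative to two independent prior draws and pure noise, $(S,S',y)$ has density $L_SL_{S'}/L$. With probability tending to one, $L\ge1/N$ and $\sum_i\xi_i^2\le m$.

Suppose the set $R$ of close blocks has size $k$. The bound $\sum_i\xi_i^2\le m$ implies $\sum_{i\in R}\xi_i\le\sqrt{km}$. By \eqref{eq:far} and \eqref{eq:near} with $b=m$,
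\[
\E_0\Big[L_SL_{S'}1\Big\{\sum_i\xi_i^2\le m\Big\}\Big]\le C^me^{2\mu m}N^{rk}.
\]
For independent prior draws, Lemma~\ref{lem:prior} shows that $k$ given blocks are all close with probability at most $(CJ^3/K)^k$. Fix $\eps>0$. The probability that the true signal and the posterior draw have at least $\eps m$ close blocks is then at most
\[
o(1)+N(2C)^me^{2\mu m}\big(CJ^3N^r/K\big)^{\eps m}.
\]
This tends to zero, because $r<\kappa$ and $\mu=O(\sqrt{\log N})$. When fewer than $\eps m$ blocks are close, $|\ip{S}{S'}|\le(\eps+C/J)m\mu^2$. Hence $\E|\ip{S}{S'}|^2=o(m^2\mu^4)$.

Finally, let $\Gamma=\E[SS^*\mid y]$. Every unit vector $\hat u(y)$ obeys
\[
\E|\ip{S}{\hat u}|^2=\E\,\hat u^*\Gamma\hat u\le(\E\operatorname{tr}\Gamma^2)^{1/2}=(\E|\ip{S}{S'}|^2)^{1/2}=o(m\mu^2).\qedhere
\]
\end{proof}

The signal in the proof of Theorem~\ref{thm:bp} is a train of pulses, but a weaker conclusion holds for ordinary chirps. For the prior of Section~\ref{sec:prior} and $r<\kappa$, Theorem~\ref{thm:est} and \eqref{eq:fit} give $\sqrt{T^*_\ell(y)}\le\sqrt{T^*_\ell(z)}+o_P(\sqrt{\ell\log N})$. So for $r^*<r<\kappa$, the Best Subpath test finds constant amplitude chirps that do not raise $T^*_\ell$ to first order.

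\section{Discussion}

We have found the detection boundary for chirplet paths, and a fast adaptive test that attains it. Near the boundary the path as a whole cannot be recovered, and the test succeeds on a few short stretches where the noise happens to reinforce the signal.

\subsection{Connection with other works}

Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ} studied idealized graphs with independent variables at the vertices. On the binary tree they found a sharp threshold, which the generalized likelihood ratio test attains. On the planar lattice they located the threshold up to logarithmic factors, and Chatterjee and Zeitouni \cite{CZ} extended this to an unknown starting point. The chirplet graph behaves differently from both. Its degree is polynomial in $N$, its coefficients are correlated, and the best chain length is bounded but larger than one.

Sparse signals made of many blocks are treated by Kou and Walther \cite{KW}. In our problem the pieces must also join up into one path, and the lower bound shows that this extra structure does not lower the constant. Gaps between detection and reconstruction are known for paths planted in random graphs \cite{MST}. Conditional second moments have been used to rule out estimation in Gaussian models, for instance in \cite{NZ}.

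\subsection{Future directions}

The level of our test is guaranteed at finite $N$, but the results on power are asymptotic. The penalty in \eqref{eq:stat} contains terms of order $\log\log N$ that are not negligible at the sample sizes of \cite{CCH}. We have run no simulations and claim no gain at those sizes. Theorem~\ref{thm:bp} does not cover BP tests that use lengths larger than $\ell$.

The constant $r^*$ is specific to the graph $\cG$. We have not treated free breakpoints, frequency jumps at the junctions, constraints on changes of slope, or colored noise.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:null}}

Part (a) is a union bound over $O(N^2J)$ chirplets. The other parts rest on two estimates.

\paragraph{An upper estimate.} Consider a family of admissible chains that start at time $0$ and have at most $k$ chirplets, all of duration at most $n$. Suppose that after rounding to $G_n$, at most $d$ of their chirplets start at any one point, where $2\le d\le N^2$. Then with probability at least $1-1/N$, every chain in the family obeys
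\begin{equation}\label{eq:upper}
\|P_Wz\|^2\le k\log d+3\log N+Ck\sqrt{\log N}.
\end{equation}

Indeed, for $u\in G_n$ let $Y_u$ be the supremum of $|\ip{z}{f_v}|$ over all $v$ that round to $u$. By summation by parts, $Y_u$ is at most $1+2\pi/Q$ times the largest modulus of a partial sum of $\sum_tz_t\overline{f_u(t)}$. Doob's inequality gives $\E Y_u^2\le36$. Along a rounded chain, $(\sum Y_u^2)^{1/2}$ is thus a $1$-Lipschitz function of $z$ with mean at most $6\sqrt k$. By Gaussian concentration, it exceeds $6\sqrt k+x$ with probability at most $e^{-x^2}$. There are at most $4QNd^k$ rounded chains. Taking $x^2=k\log d+3\log N$ proves \eqref{eq:upper}.

Part (b) follows by splitting and \eqref{eq:dbar}. Part (c) follows from $d_{n_2}=N^{2\eps+o(1)}$ and a union bound over $\eps J\le k\le\ell$.

\paragraph{A lower estimate.} Put $\eta=\eps/4$. Consider an interval $I$, an integer $p$, and a set of $U\le N/2$ consecutive integers $p'$ with $(I,p,p')\in\cG$. With probability tending to one, all such choices obey
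\begin{equation}\label{eq:lower}
\max_{p'}|\ip{z}{f_{(I,p,p')}}|^2\ge\log(U|I|/N)-\eta\log N .
\end{equation}

To prove this, write the right side as $x^2$ with $x>0$, since otherwise there is nothing to show. Keep values of $p'$ spaced $\lceil N^{1+\eta/2}/|I|\rceil$ apart. There are $V\ge\frac12e^{x^2}N^{\eta/2}$ of them. By Lemma~\ref{lem:corr}, the real parts of their coefficients have pairwise correlations at most $\rho=CN^{-\eta/4}$.

Slepian's inequality \cite{Sle} states that raising the correlations of a centered Gaussian vector, with the variances fixed, can only raise the probability that its maximum is at most $x$. Hence \eqref{eq:lower} fails with probability at most
\[
\PP\Big(\sqrt\rho\,\xi_0+\sqrt{1-\rho}\max_{1\le i\le V}\xi_i\le x\Big)
\le e^{-1/\rho}+\exp\big(-N^{\eta/2-o(1)}\big),
\]
where the $\xi_i$ are independent. The first term bounds the probability that $\sqrt\rho\,\xi_0<-1$. The second bounds the probability that no $\xi_i$ exceeds $(x+1)/\sqrt{1-\rho}$. A union bound over the $O(N^4)$ choices proves \eqref{eq:lower}.

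\paragraph{Part (d).} For $a\le\ell$, tile $[0,N)$ by $a$ dyadic intervals of duration at least $N/(2a)$. Build a path from left to right, applying \eqref{eq:lower} with $U=|I|/2$ at each step. This gives
\begin{equation}\label{eq:greedy}
T^*_a(z)\ge a\log(N/a^2)-(\eps/3)\,a\log N .
\end{equation}
In particular $T^*_1(z)\ge2$. Put $a_0=\lceil12/\eps\rceil$, and choose $h\ge3a_0/\eps$ so that $h+1$ is a power of two.

If $a<a_0$, then $T^*_a(z)\le3a_0\log N\le\eps h\log N$ by (a). Also $T^*_{a+h}(z)\ge T_h^*(z)\ge h(\kappa-\eps)\log N$ by \eqref{eq:greedy}. So (d) holds in this case.

Now let $a_0\le a\le\ell$. Call a chirplet \emph{flexible} if
\[
|I|\ge N^{1-\eps}/a\qquad\text{and}\qquad|p'-p|\le(1-N^{-\eps})|I| .
\]
Consider the paths with at most $a$ chirplets, none of them flexible, and split them at $\bar n=\bar n(a)$. For each duration, the difference $p'-p$ of a piece is confined to two intervals of length $N^{-\eps}\bar n$. So \eqref{eq:upper} applies with $k\le a(1+1/J)$ and
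\[
d\le CJ(1+N^{-\eps}\bar n/g_{\bar n})\le CJ^4N^{1-\eps}/a^2 .
\]
With probability tending to one, simultaneously in $a$, all these paths have value at most
\[
a\log(N/a^2)-(3\eps/4-o(1))\,a\log N .
\]
Comparing with \eqref{eq:greedy}, we see that a path attaining $T^*_a(z)$ contains a flexible chirplet $(I,p,p')$.

Replace this chirplet by $h+1$ chirplets of duration $n'=|I|/(h+1)$, keeping the two outer endpoints. At each new junction, allow every integer frequency in $[-N/2,N/2]$ within $N^{-\eps}n'/2$ of the original line. This leaves at least $N^{-\eps}n'/4$ consecutive choices, and all the resulting chirplets are admissible. Choose the junctions from left to right by \eqref{eq:lower}. Each of the first $h$ new chirplets then has value at least
\[
\log\big(N^{-\eps}n'^2/(4N)\big)-\eta\log N\ge(\kappa-4\eps)\log N .
\]
The removed chirplet had value at most $3\log N\le\eps h\log N$. This proves (d). \qed

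\subsection{Proof of Lemma~\ref{lem:anti}}

We use Nazarov's argument for the Gaussian measure of the faces of a polyhedron \cite{Naz}. The event $T^*_a(z)\le t$ states that $\re\ip{z}{u}\le\sqrt t$ for all $u$ in a countable set of unit vectors. By passing to the limit, it suffices to treat
\[
\Pi_s=\{z:\ \re\ip{z}{u_i}\le b_i\text{ for all }i\},\qquad b_i=\sqrt{t_i-s}\ge1,\qquad 0\le s\le\delta,
\]
for finitely many distinct unit vectors $u_i$. Let $\pi_i$ be the conditional probability of $\Pi_s$ given $\re\ip{z}{u_i}=b_i$. Then
\[
-\frac{d}{ds}\PP(z\in\Pi_s)=\sum_i\frac{e^{-b_i^2}}{2\sqrt\pi\,b_i}\,\pi_i\le\frac32\sum_i\PP(\xi>b_i)\,\pi_i .
\]
Here we used the Mills ratio bound $\PP(\xi>b)\ge e^{-b^2}/(3\sqrt\pi\,b)$ for $b\ge1$.

The $i$th term of the last sum is the probability of the set of points $x+\lambda u_i$, with $x$ on the $i$th face of $\Pi_s$ and $\lambda>0$. These sets are disjoint, because $x$ is the unique nearest point of $\Pi_s$ to $x+\lambda u_i$. So the sum is at most $1$. Integrating over $s$ completes the proof. \qed

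\end{document}
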